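# Sharp theorems of Beurling, Chernoff and Ingham for Schrödinger operators on arbitrary Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the Laplacian of a closed connected Riemannian manifold with Lipschitz metric, and let $E$ be a set of positive measure. We prove that every $f\in L^2$ of norm one satisfies
$$\int_1^\infty \log\frac{1}{\|f\|_{L^2(E)}+\|\mathbf 1_{(\lambda,\infty)}(\sqrt P)f\|}\,\frac{d\lambda}{\lambda^2}\le C .$$
We also prove a Remez inequality whose degree is determined by a finite Carleman sum. Local versions hold for magnetic Schrödinger operators on any connected manifold. They give Chernoff's theorem at a single point, and Beurling's and Ingham's theorems on sets of positive measure, with no symmetry and no quasi-analyticity of the coefficients. This extends results of Ganguly–Thangavelu and, for these operators, of Bhowmik–Pradhan. It also answers a question of Daudé, Enciso, Helffer, Kamran and Nicoleau.

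## 1. Introduction

### 1.1. Known results

On the line, a nonzero function whose Fourier transform decays at a quasi-analytic rate cannot vanish on an interval (Ingham [In], Levinson). Beurling proved a version for sets of positive measure; see [Ko, Ch. VII]. Chernoff [Ch] proved that a nonzero $f$ on $\mathbb R^n$ with $\sum_m\|\Delta^mf\|_2^{-1/2m}=\infty$ cannot vanish to infinite order at a point.

Ganguly and Thangavelu [GT] proved Chernoff and Ingham theorems for functions vanishing on an *open set*. They treat the Laplacian of a compact rank one symmetric space, the Hermite operator and the special Hermite operator. The best further results known to me are the following.

* For symmetric spaces, see [BPR] and [Bh]. The one-point theorem in rank one is due to Ganguly, Manna and Thangavelu [GMT].
* On $\mathbb R^n$, Jaye and Mitkovski [JM] proved $\|f\|\le C\|f\|_{L^2(E)}$ for thick $E$, when $\hat f$ is controlled by a quasi-analytic weight satisfying a convexity condition. They use the quasi-analytic Remez inequality of Nazarov, Sodin and Volberg [NSV].
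* Bhowmik and Pradhan [BP] (June 2026) proved such estimates, and uniqueness from sets of positive measure, on compact *quasi-analytic* manifolds. They assume that the atlas, the metric, the coefficients and $f$ belong to one regular quasi-analytic Denjoy–Carleman class of moderate growth.
* For merely smooth or Lipschitz coefficients, spectral inequalities are known for functions of bounded spectrum [JL, BM, LBM, DLR]. Uniqueness from open sets is known on smooth closed manifolds under exponential spectral decay; see [DEHKN, §3].

Daudé, Enciso, Helffer, Kamran and Nicoleau [DEHKN, §1] (June 2026) use [GT] and [BP] in an inverse problem. They ask whether symmetry or quasi-analyticity is necessary, "or whether the same quasi-analytic propagation principle remains valid for arbitrary smooth compact Riemannian manifolds". On such a manifold even an eigenfunction need not be quasi-analytic, so the Denjoy–Carleman theorem cannot be applied to $f$.

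### 1.2. Setting

Let $M$ be a connected smooth $n$-manifold without boundary. It need not be compact or complete. Let $g$ be a Riemannian metric, $A$ a real one-form and $V$ a real function, all **locally Lipschitz**. Let $P\ge0$ be a self-adjoint operator on $L^2(M)$ with $C_c^\infty\subset D(P)\subset H^2_{\rm loc}$ and
$$Pu=-|g|^{-1/2}\sum_{j,k}(\partial_j+iA_j)\big(|g|^{1/2}g^{jk}(\partial_k+iA_k)u\big)+Vu .$$
The Friedrichs extension of any nonnegative expression of this form qualifies. So do the Dirichlet and Neumann Laplacians of any domain, and the three operators of [GT]. The spectrum need not be discrete.

We write $|E|$ for volume, $\|f\|_E=\|f\|_{L^2(E)}$, $\|f\|=\|f\|_M$, and $B(X,r)=\{y:d(y,X)<r\}$. All sets over which we integrate are measurable. Put
$$\Pi_\lambda=\mathbf 1_{[0,\lambda]}(\sqrt P),\qquad T_f(\lambda)=\|f-\Pi_\lambda f\| .$$
The tail $T_f$ is nonincreasing and right-continuous.

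Call $K\subset M$ **uniform** if there are $r_*,L>0$ with the following property. Each $x\in K$ is the origin of a chart $\{|y|<r_*\}$ in which $g_{jk}(0)=\delta_{jk}$, $|V(0)|\le L$, and $g_{jk},A_j,V$ are $L$-Lipschitz.

Every relatively compact set is uniform. All of $M$ is uniform if $M$ is closed, if $P$ is the Laplacian of a manifold of bounded geometry, or if $P$ is the special Hermite operator.

### 1.3. New results

**Theorem A (logarithmic integral inequality).** Let $\emptyset\neq\Omega\subset M$ and $R,\gamma>0$, and suppose $B(\Omega,5R)$ is uniform. There is $C=C(n,r_*,L,R,\gamma)$ with the following property. Suppose $|E\cap B(x,R)|\ge\gamma$ for all $x\in\Omega$. Let $f\in L^2(M)$ with $\|f\|_\Omega>0$, and put $\Lambda=1+\log(\|f\|/\|f\|_\Omega)$. Then
$$\int_\Lambda^\infty\log\frac{\|f\|}{\|f\|_E+T_f(\lambda)}\,\frac{d\lambda}{\lambda^2}\le C .$$

If $M$ is uniform we may take $\Omega=M$, and then $\Lambda=1$. For $f=\Pi_\mu f$ with $\mu\geq 1$, the theorem then gives the classical spectral inequality $\|f\|\le e^{C'\mu}\|f\|_E$.

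**Corollary 1 (Beurling's theorem).** For any $(M,P)$ as in §1.2, if $f\in L^2$ vanishes on a set of positive measure and $\int_1^\infty\lambda^{-2}\log T_f(\lambda)\,d\lambda=-\infty$, then $f=0$.

No regularity of the decay is assumed, and $f$ need not belong to $D(P)$.

**Theorem B (Remez inequality).** Let $\Omega=B(x_0,R)$ with $B(x_0,6R)$ uniform. There is $C=C(n,r_*,L,R)$ with the following property. Let $f\in D(P^N)$ with $\|f\|_\Omega>0$, and let $\Lambda$ be as in Theorem A. If
$$\sum_{m=1}^N\frac1{\Lambda+(\|P^mf\|/\|f\|)^{1/2m}}\ge C,\tag{1}$$
then
$$\|f\|_E\ge(|E|/C)^N\|f\|\qquad\text{for every }E\subset\Omega.\tag{2}$$

On a closed manifold one can take $\Omega=M$ and $\Lambda=1$. The integer $N$ plays the role of the Bang degree in [NSV, BP]. The constant in the base of (2) does not depend on the growth of the iterates, and only $N$ iterates need exist.

**Corollary 2 (Chernoff's theorem at a point).** For any $(M,P)$, let $0\ne f\in\bigcap_mD(P^m)$ satisfy $\sum_m\|P^mf\|^{-1/2m}=\infty$. Then every $x\in M$ has a neighbourhood on which (2) holds for some $C,N$. In particular, $\|f\|_{B(x,r)}\ge c\,r^{nN}$ for small $r$.

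If the coefficients are smooth, then $f$ vanishes to infinite order at no point, and its zero set lies in a countable union of smooth hypersurfaces.

The operators of [GT] are essentially self-adjoint on $C_c^\infty$. Hence Corollary 2 contains [GT, Theorem 1.2], with the open set replaced by a single point of infinite-order vanishing.

The next theorem uses only information on $E$.

**Theorem C (localized Beurling theorem).** For any $(M,P)$, let $f\in L^2$, $|E|>0$, and $\tau(\lambda)=\sup_{\mu\ge\lambda}\|\Pi_\mu f\|_E$. If $\int_1^\infty\lambda^{-2}\log\tau(\lambda)\,d\lambda=-\infty$, then $f=0$.

**Corollary 3 (pointwise Ingham–Levinson theorem).** Suppose $P$ has pure point spectrum, with distinct eigenvalues $\omega_k^2$ and eigenprojections $P_k$. Suppose $\#\{k:\omega_k\le\lambda\}$ grows at most polynomially. Let $\psi:[1,\infty)\to[0,\infty)$ satisfy $\int_1^\infty\psi(t)t^{-2}dt=\infty$, with either $\psi$ nondecreasing or $\psi(t)/t$ nonincreasing. Let $f\in L^2$ and $|E|>0$, and assume
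$$|P_kf(x)|\le C_xe^{-\psi(\omega_k)}\qquad(x\in E,\ \omega_k\ge1).$$
Then $f=0$ in each of the following cases:

1. $f$ vanishes on $E$, and $\psi(t)\ge t^\beta$ for some $\beta>0$ and all large $t$;
2. $f$ vanishes on an open set containing $E$.

Case 2 contains [GT, Theorem 1.4]. By Weyl's law it applies to every smooth closed connected manifold, so it answers the question of [DEHKN] affirmatively.

The conditions in Theorems A and B are sharp for every operator in our class.

**Theorem D (sharpness).** For any $(M,P)$ and any nonempty open $O\subset M$, there is $c>0$ such that the following hold.

1. If $\psi\ge0$ is nondecreasing and $\int_1^\infty\psi(t)t^{-2}dt\le c$, then some $f\ne0$ compactly supported in $O$ satisfies $T_f\le6e^{-\psi}\|f\|$ on $[1,\infty)$. If the integral is merely finite, the same holds with $6$ replaced by a constant depending on $\psi$.
2. If $N\le\infty$, $a_m>0$ is nondecreasing and $\sum_{m\le N}1/a_m\le c$, then some $f\neq0$ compactly supported in $O$ satisfies $\|P^mf\|\le a_m^{2m}\|f\|$ for all integers $1\le m\le N$.

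Theorems A and D together determine the size of the observability constant. For nondecreasing $\psi\ge0$ put
$$\mathcal F_\psi=\{f:T_f\le12e^{-\psi}\|f\|\text{ on }[1,\infty)\},\qquad I_\psi(\ell)=\int_1^\infty\min(\psi(t),\ell)\,\frac{dt}{t^2}.$$

**Corollary 4.** Let $M$ be uniform. Suppose $|E\cap B(x,R)|\ge\gamma$ for all $x\in M$, and $M\setminus E$ has an interior point. There are $c,C>0$, independent of $\psi$ and of $\ell\ge3$, such that:

* if $I_\psi(\ell)\ge C$, then $\|f\|\le e^\ell\|f\|_E$ for all $f\in\mathcal F_\psi$;
* if $I_\psi(\ell)\le c$, then $\|f\|\ge\frac1{12}e^\ell\|f\|_E$ for some nonzero $f\in\mathcal F_\psi$.

For example, let $\psi(t)=\sigma t/\log(e+t)$. Then $I_\psi(\psi(t))=\sigma(\log\log t+O(1))$ for $t\geq e$. So for small $\sigma$ the best constant lies between $\exp\exp\exp(c'/\sigma)$ and $\exp\exp\exp(C'/\sigma)$.

The paper [BP] also covers elliptic operators of higher order. These are not treated here.

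### 1.4. Method and credit

Suppose $T_f(\lambda)\le e^{-\ell}$. Then smallness of size $e^{-\ell}$ can be propagated over a distance comparable to $\ell/\lambda$, at the cost of dividing $\ell$ by a constant. Along a geometric sequence of levels $\ell$, these distances add up to the logarithmic integral. This chain is in the spirit of Bang's proof of the Denjoy–Carleman theorem [Ba].

Several other ideas are borrowed:

* The elliptic extension is that of Jerison and Lebeau [JL]. Burq and Moyano [BM] combined it with the Logunov–Malinnikova theorem.
* Absorbing $A$ and $V$ into an extra variable is the Kaluza–Klein device.
* The level set argument in §5 is of Krylov–Safonov type.
* Section 6 uses Ingham's products, and §7 adapts an idea from Beurling's proof [Ko, Ch. VII].

## 2. Local estimates

### 2.1. Two quoted results

Let $\mathbb B_t\subset\mathbb R^d$, $d\ge3$, be the ball of radius $t$ about $0$. Let $w$ be a real solution of $\operatorname{div}(\mathcal A\nabla w)=0$, where $\mathcal A$ is real, symmetric, uniformly elliptic and Lipschitz. The constants below depend on $\mathcal A$ only through $d$ and its ellipticity and Lipschitz bounds.

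**Propagation of smallness** (a special case of [LM1, Theorem 5.1]). Let $w$ be a solution in $\mathbb B_6$. Let $Z\subset\mathbb B_3$ lie in a hyperplane and have $(d-1)$-dimensional measure at least $\delta$. There are $C_\delta$ and $\alpha=\alpha(\delta)\in(0,1)$ such that
$$\sup_{\mathbb B_4}|\nabla w|\le C_\delta\big(\sup_Z|\nabla w|\big)^\alpha\big(\sup_{\mathbb B_6}|\nabla w|\big)^{1-\alpha}.\tag{3}$$

**Frequency monotonicity** ([GL]; see [LM2, §2]). Let $\mathcal A(0)=I$ and $w\not\equiv0$. Put $\nu(z)=\mathcal A(z)z\cdot z/|z|^2$ and
$$H(t)^2=t^{1-d}\int_{\partial\mathbb B_t}\nu|w|^2,\qquad\mathcal N(t)=\frac{t\int_{\mathbb B_t}\mathcal A\nabla w\cdot\nabla w}{\int_{\partial\mathbb B_t}\nu |w|^2}.$$
For $t$ below a fixed radius, $H>0$, $|(\log H)'-\mathcal N/t|\le C$, and $e^{Ct}\mathcal N(t)$ is nondecreasing.

Integrating, and comparing the integrals of $\mathcal N(t)/t$ over $[t/2,t]$ and $[t,2t]$, we get
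$$H(t)\le CH(t')\quad(t\le t'),\qquad H(t)^{1+\kappa}\le e^{C't}H(t/2)\,H(2t)^{\kappa},\quad\kappa=e^{Ct}.\tag{4}$$
Both (3) and (4) extend to complex solutions by taking real and imaginary parts. For the second inequality in (4), raise it to the power $2/(1+\kappa)$, add the two parts, and use Hölder's inequality.

### 2.2. The extension

Fix a uniform set $K$. Constants in this section depend only on $n,r_*,L$, and on $\delta$ where indicated.

Fix a small $r_0\le1$ such that, on the coordinate balls of radius $400r_0$, the charts distort lengths by a factor at most $2$ and the estimates of §2.1 apply. Then, for $x\in K$ and $r\le200r_0$,
$$\{|y|<r/2\}\subset B(x,r)\subset\{|y|<2r\},\qquad|B(x,r)|\asymp r^n .$$
Decreasing $r_0$ does not affect the constants in this section.

Let $Q=(P+L+2)^{1/2}$. For $h=\Pi_\lambda h$ put $u(s)=Q^{-1}\sinh(sQ)h$. Then $u$ is smooth with values in $D(P)\subset H^2_{\rm loc}$, and
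$$u''=Q^2u,\qquad u(0)=0,\qquad u'(s)=\cosh(sQ)h,\qquad \|u(s)\|\le |s|e^{(\lambda+\sqrt{L+2})|s|}\|h\|.\tag{5}$$
In the chart at $x\in K$, put $\omega=(V(x)+L+2)^{1/2}$ and
$$U(y,\theta,s)=e^{i\omega\theta+iA(0)\cdot y}\,u(s)(y).$$
This is a function of $d=n+2$ variables. Let $\tilde A=(A-A(0))/\omega$. Applying $\partial_j+\tilde A_j\partial_\theta$ to $U$ amounts to applying $\partial_j+iA_j$ to $u$. Hence $\operatorname{div}(\mathcal A\nabla U)=0$, where $\mathcal A$ is the real symmetric matrix of the quadratic form
$$|g|^{1/2}\Big[\sum_{j,k} g^{jk}(\xi_j+\tilde A_j\xi_\theta)(\xi_k+\tilde A_k\xi_\theta)+\frac{V+L+2}{\omega^2}\,\xi_\theta^2+\xi_s^2\Big].$$
We have $\mathcal A(0)=I$. Near $0$, the ellipticity and Lipschitz bounds of $\mathcal A$ are uniform in $x\in K$. Define
$$S_x(h,t)=\Big(t^{-3}\int_{\partial\mathbb B_t}\nu|U|^2\Big)^{1/2}=t^{n/2-1}H(t).$$
This is a seminorm in $h$.

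**Lemma 5.** Let $x\in K$, $0<r\le2r_0$ and $h=\Pi_\lambda h$.

(a) $S_x(h,8r)^2\le Cr^{-3}\int_{|s|<16r}\|u(s)\|^2_{B(x,32r)}ds$. In particular, $S_x(h,8r)\le Ce^{16\lambda r}\|h\|$.

(b) $\|\cosh(sQ)h\|_{B(x,r)}\le CS_x(h,4r)$ for $|s|\le r$.

(c) If $F\subset B(x,r)$ and $|F|\ge\delta r^n$, then $S_x(h,4r)\le C_\delta\|h\|_F^\alpha\,S_x(h,8r)^{1-\alpha}$, where $\alpha=\alpha(\delta)\in(0,1)$.

(d) If $D\ge0$ and $S_x(h,8r)\le e^DS_x(h,4r)$, then $S_x(h,4r)\le e^{D'}S_x(h,2r)$, where $D'=e^{C_2r}D+C_2r$.

*Proof.* Write $S(t)=S_x(h,t)$. The first part of (4) gives
$$c\int_{\mathbb B_t}|U|^2\le t^4S(t)^2\le C\int_{\mathbb B_{2t}}|U|^2 .$$
The right inequality and (5) give (a).

The left inequality and the interior gradient estimate give
$$\sup_{\mathbb B_{3r}}|\nabla U|\le Cr^{-n/2}S(4r),\qquad\sup_{\mathbb B_{6r}}|\nabla U|\le Cr^{-n/2}S(8r).\tag{6}$$
Since $|\partial_sU|=|\cosh(sQ)h|$, the first bound gives (b).

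For (c), let $F'=\{y\in F:|h(y)|^2\le2\|h\|_F^2/|F|\}$. Then $|F'|\ge|F|/2$. The set $Z=F'\times(-r,r)\times\{0\}$ lies in $\mathbb B_{3r}$ and has $(d-1)$-dimensional measure at least $c\delta r^{d-1}$. On $\{s=0\}$ we have $U=0$ and $|\nabla U|=|h|$. Thus (3), rescaled by $r$, and (6) give
$$\sup_{\mathbb B_{4r}}|\nabla U|\le C_\delta r^{-n/2}\|h\|_F^\alpha S(8r)^{1-\alpha}.$$
Since $U=0$ on $\{s=0\}$, we also have $S(4r)\le Cr^{n/2}\sup_{\mathbb B_{4r}}|\nabla U|$. This proves (c).

Replacing $H$ by $S$ in the second part of (4) costs a factor $2^{(n/2-1)(1-\kappa)}\le e^{Ct}$. Taking $t=4r$ gives (d). ∎

**Lemma 6 (one step).** For $\delta>0$ there are $C_\delta\ge1$ and $\alpha\in(0,1)$ with the following property. Let $X\subset K$ and $0<r\le r_0$, and suppose $|F\cap B(x,r)|\ge\delta r^n$ for all $x\in X$. Then for $h=\Pi_\lambda h$ and $|s|\le r$,
$$\|\cosh(sQ)h\|_{B(X,r)}\le C_\delta e^{32\lambda r}\|h\|_F^\alpha\|h\|^{1-\alpha}.\tag{7}$$
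For $\|f\|=1$ and any $\lambda\ge0$,
$$\|f\|_{B(X,r)}\le C_\delta e^{32\lambda r}\big(\|f\|_F+T_f(\lambda)\big)^\alpha.\tag{8}$$

*Proof.* Let $\{x_j\}$ be a maximal $r$-separated subset of $X$. The balls $B_j=B(x_j,2r)$ cover $B(X,r)$. By volume comparison, the balls $B(x_j,64r)$ have bounded overlap. Lemma 5(b),(c) at radius $2r$ and Hölder's inequality give
$$\|\cosh(sQ)h\|^2_{B(X,r)}\le C_\delta\Big(\sum_j\|h\|^2_{F\cap B_j}\Big)^\alpha\Big(\sum_jS_{x_j}(h,16r)^2\Big)^{1-\alpha}.$$
The first sum is at most $C\|h\|_F^2$. By Lemma 5(a), bounded overlap and (5), the second is at most $Ce^{64\lambda r}\|h\|^2$. This proves (7).

For (8), take $s=0$ and $h=\Pi_\lambda f$. Then use $\|h\|_F\le\|f\|_F+T_f(\lambda)$ and $\|f-h\|=T_f(\lambda)\le T_f(\lambda)^\alpha$. ∎

## 3. The chain lemma

In §§3–5 we take $K=B(\Omega,5R)$ and $r_0\le R$. Constants may now depend on $R$.

For $y\in K$, the ball $B(y,2r_0)$ is covered by a bounded number of balls of radius $r_0$. Since $d$ is a length metric, induction on the radius gives $|B(x,2R)|\le C$ for $x\in\Omega$.

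Let $x\in\Omega$, $F\subset B(x,R)$ and $0<r\le r_0$. By Fubini's theorem, $\int_{B(x,R+r)}|F\cap B(y,r)|\,dy\ge c|F|r^n$. Hence
$$|F\cap B(y,r)|\ge c\,|F|\,r^n\quad\text{for some }y\in B(x,R+r).\tag{9}$$

Call $X$ a **net** if $X\subset B(\Omega,2R)$ and $\Omega\subset B(X,3R)$.

**Lemma 7.** There are an integer $b\ge2$ and constants $0<c_*\le1/128$ and $\ell_*\ge1$ with the following property. Let $\ell_0\ge\ell_*$ and $\ell_k=b^k\ell_0$. Let $\|f\|=1$ and $\|f\|_\Omega>e^{-\ell_0}$. Suppose that for $k=1,\dots,J$ there are $\lambda_k>0$ and nets $X_k$ such that, with $r_k=\min(r_0,c_*\ell_k/\lambda_k)$,
$$T_f(\lambda_k)\le e^{-\ell_k},\qquad\|f\|_{B(X_k,r_k)}\le e^{-\ell_k}.$$
Then $\sum_{k=1}^Jr_k<6R$.

If moreover $\lambda_k$ is nondecreasing and $\ell_1/\lambda_1\le C_1$, then $\sum_{k=1}^J\ell_k/\lambda_k\le C$, where $C$ depends only on $C_1,n,r_*,L,R$.

*Proof.* Choose $\delta_0$ with $|B(y,r/2)|\ge\delta_0r^n$ for $y\in K$ and $r\le r_0$. Let $C_0,\alpha_0$ be the constants of Lemma 6 for $\delta_0$. Take $c_*=\alpha_0/128$ and $b\ge2/\alpha_0$. Take $\ell_*$ so large that $2C_0\le e^{\alpha_0\ell_*/4}$.

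Put $\rho_k=\min\big(3R,\frac12\sum_{j=k}^Jr_j\big)$. We prove by descending induction on $k$ that
$$\|f\|_{B(X,\rho_k)}\le e^{-\ell_{k-1}}\quad\text{for some net }X.\tag{10}$$

If $\rho_k\le r_k$, take $X=X_k$. This covers $k=J$.

Otherwise $\rho_{k+1}\ge\rho_k-r_k/2>r_k/2$. Let $X$ be the net obtained at step $k+1$, and put
$$F=B(X,\rho_{k+1}),\qquad Y=B(X,\rho_{k+1}-r_k/2)\subset K .$$
Then $\|f\|_F\le e^{-\ell_k}$, and $B(y,r_k/2)\subset F$ for $y\in Y$. Since $d$ is a length metric,
$$B(Y,r_k)=B(X,\rho_{k+1}+r_k/2)\supset B(X,\rho_k).$$
Applying (8) to $Y$ gives
$$\|f\|_{B(X,\rho_k)}\le C_0e^{32c_*\ell_k}(2e^{-\ell_k})^{\alpha_0}\le e^{-\alpha_0\ell_k/2}\le e^{-\ell_{k-1}}.$$
This proves (10).

If $\sum r_k\ge6R$, then $\rho_1=3R$, and (10) gives $\|f\|_\Omega\le e^{-\ell_0}$. This contradicts the hypothesis, and proves the first assertion.

For the second, put $w_k=\ell_k/\lambda_k$. The first assertion gives $\sum\min(1,w_k)\le C'$, so at most $C'$ indices have $w_k\ge1$. Also $w_1\le C_1$ and $w_{k+1}\le bw_k$. Hence every $w_k$ is at most $\max(1,C_1)b^{C'}$, and $\sum w_k\le C'\max(1,C_1)b^{C'}$. ∎

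## 4. Proof of Theorem A and Corollary 1

Normalize $\|f\|=1$, and put $\varphi(\lambda)=-\log(\|f\|_E+T_f(\lambda))$. This function is nondecreasing and right-continuous, with values in $[-\log 2,\infty]$.

By (9) there is $\delta=c\gamma$ such that, for every $r\le r_0$, the set
$$X(r)=\{y\in B(\Omega,2R):|E\cap B(y,r)|\ge\delta r^n\}$$
is a net. Let $C_\delta,\alpha$ be the constants of Lemma 6 for this $\delta$. Put
$$\ell_0=(\ell_*+2\log C_\delta)\Lambda,\qquad \ell_k=b^k\ell_0 .$$
Then $e^{-\ell_0}\le e^{-\Lambda}<\|f\|_\Omega$. For $k\ge1$ define
$$\lambda_k=\min\{\lambda\ge\Lambda:\varphi(\lambda)\ge2\ell_k/\alpha\},$$
with $\lambda_k=\infty$ if the set is empty.

Suppose $\lambda_k<\infty$, and let $r_k$ be as in Lemma 7. Then $T_f(\lambda_k)\le e^{-\ell_k}$. By (8) with $F=E$,
$$\|f\|_{B(X(r_k),r_k)}\le C_\delta e^{\ell_k/4}e^{-2\ell_k}\le e^{-\ell_k}.$$
The $\lambda_k$ are nondecreasing, and $\ell_1/\lambda_1\le\ell_1/\Lambda\le C$. Lemma 7 applies for every $J$ with $\lambda_J<\infty$, so $\sum_{k\ge1}\ell_k/\lambda_k\le C$.

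On $[\Lambda,\infty)$ we have $\varphi\le\frac2\alpha\big(\ell_1+\sum_{k\ge1}\ell_{k+1}\mathbf 1_{[\lambda_k,\infty)}\big)$. Therefore
$$\int_\Lambda^\infty\varphi(\lambda)\frac{d\lambda}{\lambda^2}\le\frac2\alpha\Big(\frac{\ell_1}\Lambda+b\sum_{k\ge1}\frac{\ell_k}{\lambda_k}\Big)\le C .\qquad∎$$

*Proof of Corollary 1.* Let $E=\{f=0\}$. Let $Z$ be the set of points all of whose neighbourhoods meet $E$ in positive measure. It is closed and nonempty.

Let $x_0\in Z$. Choose $R$ with $B(x_0,6R)$ relatively compact, and put $\Omega=B(x_0,R/2)$ and $\gamma=|E\cap\Omega|>0$. If $\|f\|_\Omega>0$, the integral in Theorem A equals $+\infty$, which is impossible. So $f=0$ on $\Omega$, and $\Omega\subset Z$.

Thus $Z$ is also open. Hence $Z=M$, and $f$ vanishes near every point. ∎

## 5. Proof of Theorem B and Corollary 2

Normalize $\|f\|=1$ and put $a_m=\Lambda+\|P^mf\|^{1/2m}$. By the spectral theorem, $a_m$ is nondecreasing and
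$$T_f(\lambda)\le(a_m/\lambda)^{2m}.\tag{11}$$

We fix constants in the following order.

* Decrease $r_0$ so that $e^{2C_2r_0}\le7/6$.
* Let $\delta_1=\delta_1(n)$ be the constant specified in Step 4.
* Let $\alpha$ be the exponent of Lemma 5(c) for $\delta_1$, and put $\eta=\alpha/100$.
* Let $m_*$ be large in terms of these constants. Below, "$m$ is large" means $m\ge m_*$.

### Step 1: a scale at which $f$ is nowhere too small

We claim that if the constant in (1) is large enough, there is an integer $m\in[m_*,N]$ such that
$$\|f\|_{B(x,\rho)}>e^{-\eta m}\quad\text{for all }x\in B(x_0,2R),\qquad\text{where }\rho=\min\Big(r_0,\frac{c_*\eta m}{e\,a_m}\Big).\tag{12}$$

Put $m_0=\lceil(m_*+\ell_*/\eta)\Lambda\rceil$ and $m_k=b^km_0$. Then $m_1/\Lambda\le C$. Each term in (1) is at most $1/\Lambda$, so we may assume $N\ge m_1$. Let $J$ be the largest index with $m_J\le N$. Put $\ell_k=\eta m_k$ and $\lambda_k=e\,a_{m_k}$. Then $\ell_0\geq\ell_*$, $e^{-\ell_0}<\|f\|_\Omega$, and $T_f(\lambda_k)\le e^{-\ell_k}$ by (11).

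Suppose (12) fails for each of $m_1,\dots,m_J$, at points $x_1,\dots,x_J$. Each singleton $\{x_k\}$ is a net, so Lemma 7 gives $\sum_{k=1}^Jm_k/a_{m_k}\le C$. Consequently
$$\sum_{m=1}^N\frac1{a_m}\le\frac{m_1}\Lambda+\sum_{k=1}^J\frac{m_{k+1}}{a_{m_k}}\le C' .$$
This contradicts (1) when the constant there exceeds $C'$. Fix $m$ and $\rho$ as in (12).

### Step 2: doubling at all smaller scales

Fix $x\in B(x_0,2R)$ and write $S=S_x$. For $j\ge0$ put
$$\rho_j=2^{-j}\rho,\qquad\mu_j=2^je\,a_m,\qquad h_j=\Pi_{\mu_j}f,$$
$$p_j=S(h_j,8\rho_j),\qquad q_j=S(h_j,4\rho_j),\qquad\epsilon_j=e^{-(j+1)m}.$$
We have $16\mu_j\rho_j\le\eta m/8$. By (11), $T_f(\mu_j)\le e^{-2m}4^{-jm}\le\epsilon_j$. Since $m$ is large, Lemma 5(a) gives $p_0\le e^{\eta m}$ and
$$S(h_{j+1}-h_j,t)\le e^{\eta m}T_f(\mu_j)\le\epsilon_j\qquad\text{for }t=4\rho_j\text{ and }t=2\rho_j.\tag{13}$$
By Lemma 5(b) and (12), $q_0\ge c(e^{-\eta m}-e^{-2m})\ge e^{-2\eta m}$.

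Define $D_0=3\eta m$ and $D_{j+1}=e^{C_2\rho_j}D_j+C_2\rho_j+2^{-j}$. For all $j$,
$$D_j\le e^{2C_2r_0}(3\eta m+2C_2r_0+2)\le4\eta m .$$
We prove by induction that
$$p_j\le e^{D_j}q_j,\qquad q_j\ge e^{-5(j+1)\eta m}.\tag{14}$$
The case $j=0$ was just shown. Assume (14) for $j$, and put $D'=D_{j+1}-2^{-j}\in[0,4\eta m]$. Lemma 5(d) gives $S(h_j,2\rho_j)\ge e^{-D'}q_j$. Moreover,
$$\frac{\epsilon_j}{e^{-D'}q_j}\le e^{-(j+1)(1-9\eta)m}\le\sigma:=2^{-j-2}.$$
By (13) and the triangle inequality,
$$p_{j+1}\le(1+\sigma)q_j,\qquad q_{j+1}\ge(1-\sigma)e^{-D'}q_j .$$
We have $(1+\sigma)/(1-\sigma)\le e^{4\sigma}$ and $(1-\sigma)e^{-D'}\ge e^{-5\eta m}$. So (14) holds for $j+1$.

### Step 3: sets of fixed density

Let $F\subset B(x,\rho_j)$ with $|F|\ge\delta_1\rho_j^n$. Lemma 5(c) and (14) give $q_j\le C\|h_j\|_F^\alpha(e^{4\eta m}q_j)^{1-\alpha}$. Since $q_j>0$, $4\eta/\alpha=1/25$ and $m$ is large,
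$$q_j\le e^{m/20}\|h_j\|_F\le e^{m/20}(\|f\|_F+\epsilon_j).$$
By (14), $e^{m/20}\epsilon_j\le q_j/2$, so the last term can be absorbed on the left. By Lemma 5(b), $\|f\|_{B(x,\rho_j)}\le Cq_j+\epsilon_j\le C'q_j$. Thus
$$\|f\|_{B(x,\rho_j)}\le Ce^{m/20}\|f\|_F\tag{15}$$
for all $x\in B(x_0,2R)$, all $j\ge0$ and all such $F$.

### Step 4: arbitrary sets

Let $E\subset\Omega$ with $|E|>0$, and let $t_0>(2/|E|)^{1/2}\|f\|_E$. The set $E'=E\cap\{|f|\le t_0\}$ has measure at least $|E|/2$.

Put $s=\rho/(4\sqrt n)$. By (9), some $x_1\in B(x_0,R+s/4)$ satisfies $|E'\cap B(x_1,s/4)|\ge c|E|s^n$. Let $W_0\supset B(x_1,s/4)$ be the cube of side $s$ centred at the origin of the chart at $x_1$. Put $G_t=W_0\cap\{|f|\le t\}$. Then
$$|G_{t_0}|\ge\vartheta|W_0|,\qquad\vartheta=c_0|E|,$$
where we take $c_0\le1/2$ so small that $c_0|\Omega|\le1$.

A dyadic subcube of $W_0$ of generation $j$ has its centre $x$ in $B(x_0,2R)$ and lies in $B(x,\rho_j)$. Its volume is comparable to $\rho_j^n$, with constants depending only on $n$. We choose $\delta_1(n)$ so that all cubes of generations $j$ and $j+1$ have volume at least $2\delta_1\rho_j^n$.

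Let $\Theta=e^{m/10}$. Suppose a cube $W$ of generation $j$ has $|G_t\cap W|\ge\delta_1\rho_j^n$. Then (15) gives $\|f\|_W\le Ce^{m/20}t|W|^{1/2}$. By Chebyshev's inequality, since $m$ is large,
$$|G_{\Theta t}\cap W|\ge\tfrac34|W|.\tag{16}$$

Now suppose $|G_t|\le|W_0|/2$. The maximal dyadic cubes in which $G_t$ has density greater than $1/2$ are proper subcubes of $W_0$, and they cover $G_t$ up to a null set. Take their parents, and keep the maximal ones among these. We obtain disjoint cubes $W$ covering $G_t$ up to a null set. Each satisfies $|G_t\cap W|\le|W|/2$, and each satisfies (16) by the choice of $\delta_1$. Summing gives
$$|G_{\Theta t}|\ge\tfrac32|G_t| .$$

Let $i\ge0$ be the first integer with $|G_{\Theta^it_0}|>|W_0|/2$. Then $(3/2)^i\vartheta\le1$. Since $10\log(3/2)>4$, we get $\Theta^i\le\vartheta^{-m/4}$. Apply (12), and then (15) with $j=0$ and $F=G_{\Theta^it_0}$:
$$e^{-\eta m}\le\|f\|_{B(x_1,\rho)}\le Ce^{m/20}\vartheta^{-m/4}t_0 .$$
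Hence $t_0\ge e^{-m}\vartheta^{m/4}$. Letting $t_0$ decrease to $(2/|E|)^{1/2}\|f\|_E$, we obtain
$$\|f\|_E\ge e^{-m}\vartheta^{m/4+1/2}\ge(\vartheta/e)^m\ge(c_0|E|/e)^N .$$
This proves Theorem B. ∎

*Proof of Corollary 2.* Normalize $\|f\|=1$; this does not affect the Carleman condition. That condition implies that the series in (1) diverges for every $\Lambda\geq1$.

By Theorem B, each point of $M$ has a neighbourhood on which either $f=0$, or (2) holds for some $C,N$. These alternatives define two disjoint open sets covering $M$. Since $M$ is connected and $f\ne0$, the second alternative holds everywhere.

If the coefficients are smooth, then $f$ is smooth by elliptic regularity. The lower bound on $\|f\|_{B(x,r)}$ shows that each zero $x$ has a finite order $k\ge1$. So $x$ is a regular zero of the real or imaginary part of some $\partial^\beta f$ with $|\beta|=k-1$. In a countable atlas, these regular zeros form countably many smooth hypersurfaces. ∎

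## 6. Proof of Theorem D and Corollary 4

Let $B\Subset B'\Subset O$ be concentric coordinate balls. We first check that there is $t_0>0$ such that $\cos(t\sqrt P)v$ is supported in a fixed compact subset of $B'$, for all $v\in C_c^\infty(B)$ and $|t|\le t_0$.

For the Dirichlet realization $P'$ on $B'$, this is the usual finite propagation speed given by the energy estimate. Compactly supported $H^2$ functions belong to $D(P)$, because $P$ is closed. So $w(t)=\cos(t\sqrt{P'})v$ solves $w''+Pw=0$ for $|t|\le t_0$, with $w(0)=v$ and $w'(0)=0$. By uniqueness for this equation, $w(t)=\cos(t\sqrt P)v$.

Given $\sigma_j\geq0$ with $\sigma=\sum\sigma_j<\infty$, put
$$\chi(t)=\prod_j\frac{\sin\sigma_jt}{\sigma_jt},$$
omitting factors with $\sigma_j=0$. This is the Fourier transform of an even probability measure on $[-\sigma,\sigma]$. So $\chi(\sqrt P)$ is an average of the operators $\cos(t\sqrt P)$ with $|t|\le\sigma$. In particular,
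$$\sigma\le t_0,\ v\in C_c^\infty(B)\quad\Longrightarrow\quad\operatorname{supp}\chi(\sqrt P)v\Subset O.\tag{17}$$

Fix $v\in C_c^\infty(B)$ with $\|v\|=1$. By strong continuity of $\cos(t\sqrt P)$, there is $\sigma_*\in(0,t_0]$ such that $f=\chi(\sqrt P)v$ has $\|f\|\ge1/2$ whenever $\sigma\le\sigma_*$. Take $c=\sigma_*/4$.

*Part 1.* For $j\ge1$ let $t_j=\inf\{t\ge1:\psi(t)\ge j\}\in[1,\infty]$ and $\sigma_j=e/t_j$. Then
$$\sigma=e\int_1^\infty\lfloor\psi(t)\rfloor t^{-2}dt\le\sigma_* .$$
For $t\ge1$, at least $\lfloor\psi(t)\rfloor$ factors have $\sigma_jt\ge e$. Hence
$$|\chi(t)|\le e^{1-\psi(t)}.\tag{18}$$
So $T_f\le e^{1-\psi}\le6e^{-\psi}\|f\|$. If the integral of $\psi$ is merely finite, apply this to $(\psi-C)_+$ with $C$ large.

*Part 2.* Use each of the numbers $2/a_m$, $m\le N$, twice. Then $\sigma\le\sigma_*$, and
$$\|P^mf\|\le\sup_{t\geq0} t^{2m}|\chi(t)|\le\prod_{j\le m}(a_j/2)^2\le a_m^{2m}\|f\|.\qquad∎$$

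*Proof of Corollary 4.* Suppose $f\in\mathcal F_\psi$ and $\|f\|_E<e^{-\ell}\|f\|$. Then $\|f\|_E+T_f\le13e^{-\min(\psi,\ell)}\|f\|$. Theorem A with $\Omega=M$ bounds $I_\psi(\ell)$ by a constant. This proves the first assertion.

For the second, apply Theorem D to $\min(\psi,\ell)$, with $O\subset M\setminus E$, to get a function $f_0$. Let $\lambda_0=\inf\{t\geq1:\psi(t)\ge\ell\}$. If $\lambda_0=\infty$, take $f=f_0$.

Otherwise take $f=\Pi_{\lambda_0}f_0$. By right-continuity of $T_{f_0}$, we have $\|f-f_0\|\le6e^{-\ell}\|f_0\|\le\|f_0\|/2$. Hence $\|f_0\|\le2\|f\|$ and $\|f\|_E\le12e^{-\ell}\|f\|$. Finally, $T_f\le T_{f_0}$ everywhere and $T_f=0$ on $[\lambda_0,\infty)$. So $f\in\mathcal F_\psi$. ∎

## 7. Proof of Theorem C and Corollary 3

Assume $\|f\|=1$. By the Lebesgue density theorem, there are a compact set $K\subset E$ with $|K|>0$ and numbers $\delta,r_1>0$ such that
$$|E\cap B(x,r)|\ge\delta r^n\qquad(x\in K,\ r\le r_1).$$
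We use §2 for this uniform set $K$, and assume $r_1\le r_0$.

Put $\varphi(\lambda)=\min(\lambda,-\log\tau(\lambda))$. This function is nonnegative and nondecreasing, and
$$\int_1^\infty\varphi(\lambda)\lambda^{-2}d\lambda=\infty.\tag{19}$$
Indeed, if $\varphi(\lambda)=\lambda$ for arbitrarily large $\lambda$, then the tail of the integral from each such $\lambda$ is at least $1$. Otherwise $\varphi=-\log\tau$ eventually, and (19) is the hypothesis.

Fix $v\in L^2(K)$ with $\|v\|=1$. For $\operatorname{Im}\zeta>0$ put
$$m_\zeta(q)=\frac\zeta{\zeta^2-q^2}=\frac12\Big(\frac1{\zeta-q}+\frac1{\zeta+q}\Big),\qquad G(\zeta)=\langle m_\zeta(Q)f,v\rangle .$$
The function $G$ is holomorphic, and $|G(\zeta)|\le1/\operatorname{Im}\zeta$. We estimate it at $\zeta=2\lambda+i$ for $\lambda\ge2\sqrt{L+2}$. Write $h=\Pi_\lambda f$.

*Low frequencies.* On the range of $\Pi_\lambda$ we have $Q\le3\lambda/2$. So
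$$m_\zeta(Q)h=\int_0^\infty e^{-\zeta s}\cosh(sQ)h\,ds,$$
and the integrand has norm at most $e^{-\lambda s/2}$. Split the integral at $r=c_1\varphi(\lambda)/\lambda$, where $c_1=\min(r_1,\alpha/64)$. On $[0,r]$ use (7) with $X=K$ and $F=E$. This gives
$$\|m_\zeta(Q)h\|_K\le C_\delta e^{32\lambda r}\tau(\lambda)^\alpha+e^{-\lambda r/2}\le Ce^{-c_1\varphi(\lambda)/2}.$$

*High frequencies.* Let $w(\mu)=m_\zeta(\sqrt{\mu^2+L+2})$. Then $|w|\le1$, $w(\infty)=0$, and
$$\int_0^\infty|w'|\le\frac12\int_{\mathbb R}|\zeta-q|^{-2}dq=\frac\pi2 .$$
The spectral theorem gives
$$m_\zeta(Q)(f-h)=-w(\lambda)\Pi_\lambda f-\int_\lambda^\infty w'(\mu)\,\Pi_\mu f\,d\mu .$$
So $\|m_\zeta(Q)(f-h)\|_K\le(1+\pi/2)\tau(\lambda)$.

*Conclusion.* We have shown that $|G(2\lambda+i)|\le Ce^{-c\varphi(\lambda)}$ for large $\lambda$. By (19),
$$\int_{\mathbb R}\frac{\log|G(\xi+i)|}{1+\xi^2}\,d\xi=-\infty .$$
A nonzero bounded holomorphic function in a half-plane has a finite logarithmic integral [Ko, Ch. III]. So $G\equiv0$.

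Thus $\langle(z-Q^2)^{-1}f,v\rangle=0$ for all nonreal $z$. By Stieltjes inversion, $\langle\Pi_\lambda f,v\rangle=0$ for all $\lambda$. Since $v$ was arbitrary, $\Pi_\lambda f$ vanishes on $K$. Its spectral tail is eventually zero, so Corollary 1 gives $\Pi_\lambda f=0$. This holds for every $\lambda$, contradicting $\|f\|=1$. ∎

*Proof of Corollary 3, case 1.* Shrink $E$ so that $0<|E|<\infty$ and $C_x$ is bounded on $E$. We may assume $\beta\le1$. Put $\psi_*(\lambda)=\inf_{t\ge\lambda}\psi(t)$.

The polynomial counting bound gives $\sum_{\omega_k\ge1}e^{-\psi(\omega_k)/2}<\infty$. Since $f=0$ on $E$,
$$\tau(\lambda)\le\sum_{\omega_k>\lambda}\|P_kf\|_E\le Ce^{-\psi_*(\lambda)/2}\qquad(\lambda\geq1).$$
By Theorem C, it suffices to show that $\int_1^\infty\psi_*(\lambda)\lambda^{-2}d\lambda=\infty$. This is clear if $\psi$ is nondecreasing.

Suppose instead that $\theta(t)=\psi(t)/t$ is nonincreasing. Treating $t\le\lambda^{1/\beta}$ and $t>\lambda^{1/\beta}$ separately, we get for large $\lambda$
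$$\psi_*(\lambda)\ge\lambda\min\big(\theta(\lambda^{1/\beta}),1\big)\ge c\lambda\,\theta(\lambda^{1/\beta}).$$
Finally, $\int_1^\infty\theta(\lambda^{1/\beta})\,d\lambda/\lambda=\beta\int_1^\infty\theta(t)\,dt/t=\infty$.

*Case 2.* Let $f=0$ on an open set $O\supset E$. Choose $B$ as in §6 with $|B\cap E|>0$. Let $\chi$ be the product constructed in §6 for the weight $\sqrt t$. Its parameter $\sigma$ is finite, and $|\chi(t)|\le e^{1-\sqrt t}$ for $t\ge0$, by (18) and $|\chi|\leq1$.

Put $f_\varepsilon=\chi(\varepsilon\sqrt P)f$. By (17) and duality, $f_\varepsilon=0$ on $B$ when $\varepsilon\sigma\le t_0$. Also $P_kf_\varepsilon=\chi(\varepsilon\omega_k)P_kf$. So $f_\varepsilon$ satisfies the hypotheses of case 1 on $B\cap E$ with the weight $\psi(t)+\sqrt{\varepsilon t}$, which has the same monotonicity property as $\psi$.

Hence $f_\varepsilon=0$. Since $f_\varepsilon\to f$ in $L^2$ as $\varepsilon\to0$, we conclude that $f=0$. ∎

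## References

[Ba] T. Bang, *The theory of metric spaces applied to infinitely differentiable functions*, Math. Scand. 1 (1953), 137–152.

[Bh] M. Bhowmik, *A local Levinson theorem for compact symmetric spaces*, arXiv:1902.03583.

[BP] M. Bhowmik, S. Pradhan, *Quantitative uniqueness properties for functions on compact quasi-analytic manifolds*, arXiv:2606.04530.

[BPR] M. Bhowmik, S. Pusti, S. K. Ray, *A theorem of Chernoff on quasi-analytic functions for Riemannian symmetric spaces*, arXiv:2103.07667.

[BM] N. Burq, I. Moyano, *Propagation of smallness and control for heat equations*, arXiv:1912.07402.

[Ch] P. R. Chernoff, *Quasi-analytic vectors and quasi-analytic functions*, Bull. Amer. Math. Soc. 81 (1975), 637–646.

[DEHKN] T. Daudé, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, *A local-to-global propagation principle for Dirichlet-to-Neumann maps*, arXiv:2606.29233.

[DLR] A. Deleporte, J. Lagacé, M. Rouveyrol, *Metric-uniform spectral inequality for the Laplacian on manifolds with bounded sectional curvature*, arXiv:2601.16176.

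[GL] N. Garofalo, F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986), 245–268.

[GMT] P. Ganguly, R. Manna, S. Thangavelu, *On a theorem of Chernoff on rank one Riemannian symmetric spaces*, arXiv:2103.13888.

[GT] P. Ganguly, S. Thangavelu, *Theorems of Chernoff and Ingham for certain eigenfunction expansions*, arXiv:2011.09940.

[In] A. E. Ingham, *A note on Fourier transforms*, J. London Math. Soc. 9 (1934), 29–32.

[JL] D. Jerison, G. Lebeau, *Nodal sets of sums of eigenfunctions*, in Harmonic Analysis and Partial Differential Equations, Univ. of Chicago Press, 1999, 223–239.

[JM] B. Jaye, M. Mitkovski, *Quantitative uniqueness properties for $L^2$ functions with fast decaying, or sparsely supported, Fourier transform*, arXiv:1808.02149.

[Ko] P. Koosis, *The Logarithmic Integral I*, Cambridge Univ. Press, 1988.

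[LBM] K. Le Balc'h, J. Martin, *Quantitative propagation of smallness and spectral estimates for the Schrödinger operator*, arXiv:2403.15299.

[LM1] A. Logunov, E. Malinnikova, *Quantitative propagation of smallness for solutions of elliptic equations*, Proc. ICM 2018; arXiv:1711.10076.

[LM2] A. Logunov, E. Malinnikova, *Lecture notes on quantitative unique continuation for solutions of second order elliptic equations*, arXiv:1903.10619.

[NSV] F. Nazarov, M. Sodin, A. Volberg, *Lower bounds for quasianalytic functions, I. How to control smooth functions?*, arXiv:math/0208233.
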